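\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Overcharging problem and the third law for charged AdS black holes with cloud of strings and quintessence under finite absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The overcharging problem of the RN-AdS black hole is studied for a finite amount of absorbed matter, with full backreaction and without symmetry. Let $\Phi$ be the horizon potential of the extremal black hole with the final charge. If the charge-to-mass ratio of the matter is at most $z_0=2\Phi/(1+\sqrt{2\Phi^2-1})$, the black hole can be neither overcharged nor made extremal in finite time. Since $z_0>1$, this extends the third law of Reall and McSharry to horizons which are not supersymmetric. The bound is asymptotically optimal for small and for large black holes. A cloud of strings, quintessence and a varying pressure are allowed if $\Phi>1$ and their energy density obeys a lower bound. For spherical absorption by large black holes we find the critical ratio exactly.
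\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Black holes obey laws which parallel those of thermodynamics \cite{BCH}. In the extended phase space the cosmological constant supplies a pressure $P=-\Lambda/8\pi$, and the mass is an enthalpy \cite{Kastor}. A cloud of strings \cite{Letelier} and quintessence \cite{Kiselev} add two more variables, $a$ and $\alpha$, so that
\begin{equation}
dM=TdS+VdP+\frac{Q}{r_+}dQ-\frac{1}{2r_+^{3\omega_q}}d\alpha-\frac{r_+}{2}da .
\end{equation}

Wald proposed to test the weak cosmic censorship conjecture (WCCC) by trying to overcharge a black hole \cite{Wald}. Liang, Mu and Tao performed this test on the RN-AdS black hole with strings and quintessence \cite{LMT}. Working to first order in one absorbed particle, they concluded that near-extremal black holes remain near-extremal and extremal ones remain extremal. They equated the particle's energy with the change of $M-PV$. Hu, Ong and Page have argued that it should be equated with the change of $M$, which removes the apparent violations of the second law in such calculations \cite{HOP}. The gedanken experiment has been carried to second order \cite{SW,WJ} and, assuming the second law, to all orders \cite{LWL}. It has also been recast in terms of trapped surfaces \cite{FYY}. All these arguments are expansions in the amount of absorbed matter.

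Finite processes behave differently. Kehle and Unger showed that a black hole can become exactly extremal in finite time, in violation of the third law \cite{KU}. This also happens in AdS \cite{Marin,GRS}. On the other hand, Reall proved without symmetry that matter with charge-to-mass ratio $z\le1$ cannot form an extremal RN black hole \cite{Reall}. McSharry and Reall extended this to pre-existing black holes and to supersymmetric AdS black holes \cite{MR}. For $\Lambda=0$ the condition $z\le 1$ is sharp for dust \cite{KM}, and for spherical scalar fields a sharp gluing threshold is known \cite{Lee}, following \cite{Schneider,HP}. The proofs in \cite{Reall,MR} need a supersymmetric final horizon. As noted in \cite{MR}, the extremal RN-AdS black hole is not supersymmetric, and to our knowledge no such theorem has been available for it.

In this paper we prove one. We show that the final black hole is strictly non-extremal whenever $z\le z_0$, where $z_0$ grows from $1$ to $\sqrt2$ with the size of the black hole. The strategy is that of \cite{Reall,MR}, which builds on \cite{Witten,GH,GHHP,DM}. The new ingredient is an identity for a pair of Dirac spinors which is saturated on the non-supersymmetric horizon. Spinor doublets with matrix-valued couplings have been used for other purposes in fake supergravity \cite{FNSS}.

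Section \ref{sec:bh} describes the solution and Section \ref{sec:abs} the absorption process. The identity is derived in Section \ref{sec:id} and applied to the overcharging problem in Section \ref{sec:wccc}. Section \ref{sec:crit} treats the critical ratio, and Section \ref{sec:con} collects the results. We use Gaussian units with $G=c=1$ and signature $(-+++)$.

\section{Black hole solution}
\label{sec:bh}
In ingoing coordinates the metric is
\begin{equation}
ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad
f=1-a-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\alpha}{r^{3\omega_q+1}}+\frac{r^2}{l^2},
\label{metric}
\end{equation}
and the electric field is $Q/r^2$. We take $Q>0$, $P=3/(8\pi l^2)>0$, $0\le a<1$, $\alpha\ge0$ and $-1<\omega_q<-1/3$. With a prime for $d/dr$,
\begin{equation}
(rf)'=\beta-\frac{Q^2}{r^2},\qquad
\beta(r)=1-a+3\omega_q\alpha\, r^{-3\omega_q-1}+8\pi Pr^2\equiv1-8\pi r^2\varepsilon(r).
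\label{beta}
\end{equation}
Here $\varepsilon$ is the combined energy density of the cosmological term, the strings and the quintessence, which we call the background. It is a non-increasing function of $r$.

Let $r_e$ be the largest root of $r^2\beta=Q^2$, and let $M_e$ be the mass for which $f(r_e)=0$. These are the extremal radius and mass. For any $M$,
\begin{equation}
f(r_e)=\frac{2(M_e-M)}{r_e},\qquad \Phi\equiv\frac{Q}{r_e}=\sqrt{\beta(r_e)} .
\label{fre}
\end{equation}
We always assume $\Phi^2>\beta_0\equiv1-a$. Since $\beta$ is a convex function of $r^2$ with $\beta(0)=\beta_0$, this gives $\beta<\Phi^2$ for $r<r_e$, and $\beta'(r_e)>0$. Hence $rf$ has its only minimum at $r_e$. For $M>M_e$ there is a horizon $r_+>r_e$ with $T=f'(r_+)/4\pi>0$. For $M=M_e$ the black hole is extremal, and for $M<M_e$ it is overcharged.

Two charge-to-mass ratios will appear:
\begin{equation}
z_0=\frac{2\Phi}{1+\sqrt{2\Phi^2-1}}\quad(\Phi>1),\qquad
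z_*=\sqrt{1+\frac{r_e\beta'(r_e)}{2\Phi^2}} .
\label{z}
\end{equation}
The first increases from $1$ to $\sqrt2$ with $\Phi$. The second is the ratio at which the electric and gravitational forces on a test particle balance just outside the extremal horizon. For $a=\alpha=0$,
\begin{equation}
\Phi^2=1+\frac{3r_e^2}{l^2},\qquad z_*^2=2-\frac1{\Phi^2},
\label{rnads}
\end{equation}
so every extremal RN-AdS black hole has $\Phi>1$. So do the three extremal black holes tabulated in \cite{LMT}.

\section{Absorption of charged matter}
\label{sec:abs}
\subsection{Initial and final states}
\label{sec:states}
From now on $(M,Q,P,a,\alpha)$ are the parameters of the final state. To produce an extremal horizon, or to expose the singularity of an overcharged solution, the matter must pass inside $r=r_e$. We therefore assume that the solution (\ref{metric}) holds near a sphere $\mathcal S$ with $r=r_e$ and finite $v$. Nothing is assumed farther out. The null normals of $\mathcal S$ and their expansions are
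\begin{equation}
\ell_+=\partial_v+\tfrac12f\partial_r,\quad \ell_-=-\partial_r,\qquad
\theta(\ell_+)=\frac{f(r_e)}{r_e},\quad \theta(\ell_-)=-\frac{2}{r_e}.
\label{exp}
\end{equation}

As in \cite{MR}, we assume that a smooth, compact, connected, orientable spacelike hypersurface $\Sigma$ extends inward from $\mathcal S$, with $\partial\Sigma=\mathcal S\cup\mathcal S_0$. The surface $\mathcal S_0$ represents the initial black holes. It may have any shape and any number of components. Its future null normal pointing into $\Sigma$ has expansion $\theta_0\le0$. A non-extremal initial black hole is represented by a trapped surface, $\theta_0<0$. For collapse without an initial black hole, $\mathcal S_0$ is empty.

Let $n$ be the future unit normal of $\Sigma$, $R$ its scalar curvature, $K_{ij}=-\nabla_in_j$ its extrinsic curvature, and $p_{ij}=K_{ij}-K\delta_{ij}$. Indices refer to an orthonormal frame. The constraints are
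\begin{equation}
\begin{aligned}
R+K^2-K_{ij}K_{ij}&=16\pi(\mu+\mu_b)+2(E^2+B^2),& \nabla\cdot E&=4\pi\rho,\\
\nabla_jp_{ij}&=8\pi(J+J_b)_i+2(E\times B)_i,& \nabla\cdot B&=0 .
\end{aligned}
\label{con}
\end{equation}
Here $\mu$, $J$ and $\rho$ are the energy, momentum and charge densities of the absorbed matter, while $\mu_b$ and $J_b$ belong to the background. The constraints include all backreaction, so no rule assigning the absorbed energy to $M$ or to $M-PV$ is needed.

\subsection{Particles and scalar fields}
We say that the matter has charge-to-mass ratio at most $z$ if
\begin{equation}
\mu\ge\sqrt{|J|^2+\rho^2/z^2}.
\label{A}
\end{equation}
For $z=1$ this is the condition used in \cite{GH,Reall,MR}. A stream of particles of mass $m$ and charge $q$ saturates it with $z=|q|/m$. By the triangle inequality it holds for any mixture of particles with $|q|/m\le z$, bosons or fermions.

It also holds for a Klein-Gordon field $\Psi$, without a WKB approximation. In that case $\mu=|D_0\Psi|^2+|D_i\Psi|^2+m^2|\Psi|^2$, $|J|\le2|D_0\Psi||D_i\Psi|$ and $|\rho|\le2|q||D_0\Psi||\Psi|$. Therefore
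\begin{equation}
\sqrt{|J|^2+m^2\rho^2/q^2}\le2|D_0\Psi|\sqrt{|D_i\Psi|^2+m^2|\Psi|^2}\le\mu .
\end{equation}

\subsection{Pressure, strings and quintessence}
We require the background on $\Sigma$ to be at least as dense as it is on $\mathcal S$:
\begin{equation}
\mu_b-|J_b|\ge\varepsilon(r_e).
\label{B}
\end{equation}
Without strings and quintessence, Eq.~(\ref{B}) is automatic at fixed pressure. It also allows any varying pressure which does not exceed the final one. For a spherical background of the form (\ref{beta}) on a spherical $\Sigma$ with $r\le r_e$, it holds if the local values of $a$ and $\alpha$ are not below the final ones and the local pressure is not above the final one. For non-spherical strings and quintessence it is an additional hypothesis. Section \ref{sec:shell} shows that it cannot simply be dropped.

\section{Energy identity with contribution of the pressure}
\label{sec:id}
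In this section and the next, $\Phi>1$. Define the positive constants
\begin{equation}
\zeta_\pm=\frac{\sqrt{2\Phi^2-1}\pm1}{2\Phi},\qquad g=\frac{\Phi\sqrt{\zeta_+\zeta_-}}{r_e}.
\end{equation}
Then $\zeta_+=1/z_0$, and
\begin{equation}
\zeta_+^2+\zeta_-^2=1,\qquad \Phi(\zeta_+-\zeta_-)=1,\qquad
2g^2=\frac{\Phi^2-1}{r_e^2}=-8\pi\varepsilon(r_e).
\label{zeta}
\end{equation}

An orientable three-manifold is spin. A Dirac spinor on $\Sigma$ is a two-component spinor tensored with $\mathbb C^2$. Pauli matrices $\sigma_i$ act on the first factor, and a second set $\tau_1,\tau_2,\tau_3$ acts on the second. On a pair $\psi=(\psi_1,\psi_2)$ of Dirac spinors we define
\begin{equation}
\Gamma\psi=(\tau_3\psi_1,\tau_3\psi_2),\quad
Z\psi=(\zeta_+\tau_1\psi_1,\zeta_-\tau_1\psi_2),\quad
X\psi=(\tau_1\psi_2,\tau_1\psi_1).
\end{equation}
These matrices are Hermitian and commute with the $\sigma_i$. They satisfy
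\begin{equation}
\Gamma^2=X^2=1,\qquad\{\Gamma,Z\}=\{\Gamma,X\}=0,\qquad XZ^2X=1-Z^2 .
\label{alg}
\end{equation}
The Maxwell field enters through $\mathcal F=\sigma\cdot E+i\Gamma\sigma\cdot B$, for which
\begin{equation}
\begin{gathered}
Z\mathcal F=\mathcal F^\dagger Z,\qquad X\mathcal F=\mathcal F^\dagger X,\\
\mathcal F^\dagger\mathcal F=E^2+B^2-2\Gamma\sigma\cdot(E\times B)=2(E^2+B^2)-\mathcal F\mathcal F^\dagger .
\end{gathered}
\label{F}
\end{equation}

Now introduce the Hermitian matrices
\begin{equation}
L_i=\tfrac12p_{ij}\sigma_j\Gamma+(E_i+i\Gamma B_i)Z+g\sigma_iX,\qquad
C=\sigma_iL_i=-K\Gamma+\mathcal FZ+3gX,
\end{equation}
and the operators
\begin{equation}
\hat\nabla_i=\nabla_i+\mathcal A_i,\qquad \mathcal A_i=\tfrac12\sigma_iC-L_i,\qquad
\hat D=\sigma_i\hat\nabla_i ,
\end{equation}
where $\nabla_i$ is the spin connection of $\Sigma$. With $\sigma_{ij}=\sigma_i\sigma_j-\delta_{ij}$ we have $\sigma_{ij}\mathcal A_j=L_i$ and $\mathcal A_i^\dagger L_i=\frac12C^2-L_iL_i$. It follows that
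\begin{equation}
|\hat\nabla\psi|^2-|\hat D\psi|^2=-\langle\nabla_i\psi,\sigma_{ij}\nabla_j\psi\rangle
-2\,{\rm Re}\langle\nabla_i\psi,L_i\psi\rangle
-\langle\psi,(\tfrac12C^2-L_iL_i)\psi\rangle .
\end{equation}
Put $U_i=-{\rm Re}\langle\psi,\sigma_{ij}\nabla_j\psi+L_i\psi\rangle$. The Lichnerowicz formula $\sigma_{ij}\nabla_i\nabla_j=-R/4$ gives
\begin{equation}
\nabla_iU_i=|\hat\nabla\psi|^2-|\hat D\psi|^2+\langle\psi,\mathcal R\psi\rangle,\qquad
\mathcal R=\tfrac14R-\nabla_iL_i+\tfrac12C^2-L_iL_i .
\label{div}
\end{equation}

We next evaluate $\mathcal R$. The cross terms containing $K_{ij}$ cancel, because $\Gamma$ anticommutes with $Z$ and $X$. Using Eqs.~(\ref{alg}) and (\ref{F}),
\begin{equation}
\begin{aligned}
C^2&=K^2+Z^2\mathcal F\mathcal F^\dagger+9g^2+3g\{\mathcal FZ,X\},\\
L_iL_i&=\tfrac14(K_{ij}K_{ij}+K^2)+Z^2(E^2+B^2)+3g^2+g\{\mathcal FZ,X\},\\
\nabla_iL_i&=\tfrac12(\nabla_ip_{ij})\sigma_j\Gamma+4\pi\rho Z .
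\end{aligned}
\end{equation}
Substituting these and the constraints (\ref{con}) yields
\begin{equation}
\begin{aligned}
\mathcal R={}&4\pi(\mu-\Gamma\sigma\cdot J-\rho Z)+4\pi\big(\mu_b-\varepsilon(r_e)-\Gamma\sigma\cdot J_b\big)\\
&+\tfrac12\Big[(1-Z^2)\mathcal F^\dagger\mathcal F+g\{\mathcal FZ,X\}+3g^2+8\pi\varepsilon(r_e)\Big].
\end{aligned}
\end{equation}
By Eq.~(\ref{zeta}) the constant in the square bracket is $g^2$. Moreover,
\begin{equation}
\{\mathcal FZ,X\}=ZX\mathcal F+\mathcal F^\dagger XZ,\qquad
(1-Z^2)\mathcal F^\dagger\mathcal F=\mathcal F^\dagger XZ^2X\mathcal F .
\end{equation}
The bracket is therefore a perfect square. With $N=g+ZX\mathcal F$,
\begin{equation}
\mathcal R=4\pi(\mu-\Gamma\sigma\cdot J-\rho Z)
+4\pi\big(\mu_b-\varepsilon(r_e)-\Gamma\sigma\cdot J_b\big)+\tfrac12N^\dagger N .
\label{R}
\end{equation}

The first matrix in Eq.~(\ref{R}) does not mix $\psi_1$ and $\psi_2$. Since $\Gamma\sigma\cdot J$ anticommutes with $Z$, its eigenvalues are $4\pi$ times
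\begin{equation}
\mu\pm\sqrt{|J|^2+\zeta_+^2\rho^2}\ \ \text{on }\psi_1,\qquad
\mu\pm\sqrt{|J|^2+\zeta_-^2\rho^2}\ \ \text{on }\psi_2 .
\label{eig}
\end{equation}
Hence all three terms of $\mathcal R$ are non-negative if Eq.~(\ref{B}) holds and Eq.~(\ref{A}) holds with $z\le z_0$.

\section{Overcharging problem in the extremal and non-extremal black holes}
\label{sec:wccc}
\subsection{Boundary terms}
Let $\nu$ be the unit normal of $\partial\Sigma$ pointing out of $\Sigma$, let $H$ be the mean curvature, and let $A$ label tangential directions. The null normals $n\pm\nu$ have expansions $\theta_\pm=-K_{AA}\pm H$. Define
\begin{equation}
\mathcal D=-\sigma_\nu\sigma_A\nabla_A+\tfrac12H,\qquad \Xi=\sigma_\nu\Gamma,\qquad
\Pi_\pm=\tfrac12(1\pm\Xi).
\end{equation}
The operator $\mathcal D$ is the intrinsic Dirac operator of the boundary. It is self-adjoint and anticommutes with $\sigma_\nu$. On a round sphere of radius $r$ its eigenvalues are $\pm1/r,\pm2/r,\dots$. Since $p_{\nu\nu}=-K_{AA}$,
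\begin{equation}
\begin{aligned}
U_\nu={}&-\tfrac12\theta_+|\Pi_+\psi|^2+\tfrac12\theta_-|\Pi_-\psi|^2\\
&+{\rm Re}\big\langle\psi,\big[\mathcal D-\tfrac12K_{\nu A}\sigma_A\Gamma
-(E_\nu+i\Gamma B_\nu)Z-g\sigma_\nu X\big]\psi\big\rangle .
\end{aligned}
\label{U}
\end{equation}
Every term in the square bracket anticommutes with $\Xi$.

On $\mathcal S_0$ we impose $\Pi_+\psi=0$. The second line of Eq.~(\ref{U}) then vanishes. Since $n-\nu$ points into $\Sigma$, we get $U_\nu=\frac12\theta_0|\psi|^2$.

On $\mathcal S$ we have $E_\nu=\Phi/r_e$ and $B_\nu=0$. Also $n\pm\nu=\sqrt2\,e^{\pm\eta}\ell_\pm$ for some function $\eta$. The frame $\ell_\pm$ has vanishing normal connection, so $K_{\nu A}=-\partial_A\eta$. Because $e^{\eta\Xi/2}\mathcal De^{\eta\Xi/2}=\mathcal D+\frac12(\partial_A\eta)\sigma_A\Gamma$, the square bracket equals $e^{\eta\Xi/2}\mathcal Be^{\eta\Xi/2}$, where
\begin{equation}
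\mathcal B=\mathcal D-\frac{\Phi}{r_e}Z-g\sigma_\nu X .
\end{equation}

This operator has a zero mode. Choose a Dirac spinor $\phi\ne0$ with $\mathcal D\phi=\phi/r_e$ and $\tau_1\phi=\phi$, and set $\chi_0=(\sqrt{\zeta_+}\,\phi,-\sqrt{\zeta_-}\,\sigma_\nu\phi)$. By Eq.~(\ref{zeta}),
\begin{equation}
r_e\mathcal B\chi_0=\big[1-\Phi(\zeta_+-\zeta_-)\big]
\big(\sqrt{\zeta_+}\,\phi,\sqrt{\zeta_-}\,\sigma_\nu\phi\big)=0 .
\end{equation}
Since $\tau_1\chi_0=\chi_0$ and $\tau_1$ anticommutes with $\Xi$, the spinor $\chi_0$ is not an eigenvector of $\Xi$. Thus $\chi=\Pi_+\chi_0$ is nonzero, and $\mathcal B\chi=\Pi_-\mathcal B\chi_0=0$.

On $\mathcal S$ we impose $\Pi_+\psi=c\,e^{-\eta/2}\chi$ with a constant $c$. Then $\tilde\psi=e^{\eta\Xi/2}\psi$ has $\Pi_+\tilde\psi=c\chi$. The second line of Eq.~(\ref{U}) integrates to $2\,{\rm Re}\oint\langle\Pi_-\tilde\psi,c\,\mathcal B\chi\rangle=0$.

\subsection{Sign of the minimum of $rf$}
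We need a solution of $\hat D\psi=0$ with these boundary conditions. The operator $i\tau_1\sigma_i\nabla_i$ is a Dirac operator with chirality operator $\tau_2$, and $\Pi_+\psi=0$ is its chiral boundary condition. On a compact manifold this boundary problem is elliptic and self-adjoint \cite{HMR,BC}. It is therefore Fredholm of index zero, with smooth solutions for smooth data. The operator $i\tau_1\hat D$ differs from it by terms of order zero, so it also has index zero.

If the homogeneous problem has a nonzero solution, we take that solution and $c=0$. Otherwise the problem with $c=1$ is solvable. In both cases we obtain a smooth $\psi\not\equiv0$, and integrating Eq.~(\ref{div}) gives
\begin{equation}
\int_\Sigma\Big(|\hat\nabla\psi|^2+\langle\psi,\mathcal R\psi\rangle\Big)
=\frac12\oint_{\mathcal S}\Big(\theta_-|\Pi_-\psi|^2-\theta_+|\Pi_+\psi|^2\Big)
+\frac12\oint_{\mathcal S_0}\theta_0|\psi|^2 .
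\label{main}
\end{equation}

Assume Eqs.~(\ref{A}) and (\ref{B}) with $z\le z_0$, and suppose that $M\le M_e$. By Eqs.~(\ref{fre}) and (\ref{exp}), $\theta_+\ge0$ and $\theta_-<0$ on $\mathcal S$. Every term on the right of Eq.~(\ref{main}) is non-positive and every term on the left is non-negative, so all of them vanish. In particular $\hat\nabla\psi=0$, and since $\Sigma$ is connected, $\psi$ has no zeros. This has three consequences.

First, $\Pi_-\psi=0$ on $\mathcal S$. Hence $\Pi_+\psi\ne0$ there, which forces $\theta_+=0$ and $M=M_e$.

Second, $\theta_0=0$ everywhere on $\mathcal S_0$.

Third, $N\psi=0$. The first component of this equation is $g\psi_1+\zeta_+\mathcal F\psi_2=0$, so $\psi_2$ has no zeros either. Since $\zeta_-<\zeta_+$, both eigenvalues (\ref{eig}) on $\psi_2$ are strictly positive wherever $\rho\ne0$. Therefore $\rho\equiv0$. As $Q\neq0$, Gauss's law shows that $\mathcal S_0$ is not empty.

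We have proved the following result.

\medskip\noindent
\textbf{Theorem 1.} \emph{Let $\Sigma$ be as in Section \ref{sec:states}, with no symmetry assumed, and let $\Phi>1$. Suppose that Eq.~(\ref{A}) holds with $z\le z_0$ and that Eq.~(\ref{B}) holds. Then $M\ge M_e$. The inequality is strict if $\rho\ne0$ somewhere, or if $\theta_0<0$ somewhere, or if $\mathcal S_0$ is empty.}
\medskip

Under these hypotheses the black hole cannot be overcharged. An extremal horizon cannot form in finite time, either from a non-extremal black hole or in collapse. An extremal black hole which absorbs charged matter acquires a positive temperature, in contrast with the first-order conclusion of \cite{LMT}. For RN-AdS at fixed pressure, $\Phi>1$ and Eq.~(\ref{B}) are automatic. The theorem then covers black holes of every size, and in particular all the matter allowed in \cite{MR}.

\section{Critical charge-to-mass ratio}
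\label{sec:crit}
\subsection{Spherical absorption below $z_*$}
Let the data on $\Sigma$ be spherically symmetric, with $\mathcal S_0$ not empty. In place of Eq.~(\ref{B}) we assume
\begin{equation}
\mu_b-|J_b|\ge\varepsilon(r),
\label{Bs}
\end{equation}
which holds with equality when $P$, $a$ and $\alpha$ are fixed. Let $s$ be the outward proper distance, $\dot r=n(r)$, and $\mathcal Q$ the enclosed charge. The constraints imply $\partial_s\mathcal Q=4\pi r^2\rho$ and the Misner-Sharp equation \cite{Hayward} for $F=(\partial_sr)^2-\dot r^2$,
\begin{equation}
\partial_s\big[r(1-F)\big]=8\pi r^2\big[(\mu+\mu_b)\partial_sr+(J+J_b)\dot r\big]
+\frac{\mathcal Q^2}{r^2}\partial_sr .
\end{equation}
Where $\partial_sr>|\dot r|$, Eq.~(\ref{A}) gives $\mu\,\partial_sr+J\dot r\ge\sqrt{(\mu^2-J^2)F}\ge|\rho|\sqrt F/z$. Using $r$ as the coordinate there and putting $y=r\sqrt F$, we obtain
\begin{equation}
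y'+\frac{|\mathcal Q'|}{z}\le\frac{y^2+r^2\beta-\mathcal Q^2}{2ry}.
\label{ode}
\end{equation}

We consider black holes which are large in the sense that
\begin{equation}
(\Phi^2-\beta_0)^2\ge2\beta_0\,r_e\beta'(r_e).
\label{large}
\end{equation}
This holds for all sufficiently large $r_e$. For $\alpha=0$ it reads $r_e^2\ge\frac43(1-a)l^2$. Matter with a ratio below $z_*$ also satisfies Eq.~(\ref{A}) with $z_*$, so we may take $z=z_*>1$.

Suppose that $M\le M_e$. Just inside $\mathcal S$ we have $r<r_e$ and $F=f>0$, hence $\partial_sr>|\dot r|$. Follow $\Sigma$ inward to the first sphere on which $F=0$, and call its radius $r_0$. Such a sphere exists because $\theta_0\le0$. Equation (\ref{ode}) implies $(rF)'\le\beta-\mathcal Q^2/r^2$. Since $F>0$ just outside $r_0$, we must have $\mathcal Q^2\le r^2\beta$ at $r_0$.

We compare $W=\mathcal Q+zy$ with the function
\begin{equation}
w=\frac{r(\Phi^2+\beta)}{2\Phi},\qquad
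w^2-r^2\beta=\Delta^2,\qquad \Delta=\frac{r(\Phi^2-\beta)}{2\Phi}>0\quad(r<r_e).
\end{equation}
Just outside $r_0$ we have $W<w$. Just inside $r_e$ we have $W>Q>w$. By Eq.~(\ref{ode}),
\begin{equation}
W'\le G(W)\equiv\frac{z}{2ry}\Big[r^2\beta-W^2+2zWy-(z^2-1)y^2\Big].
\end{equation}
The inequality of arithmetic and geometric means gives $rG(w)\le z^2w-z\sqrt{z^2-1}\,\Delta$. Therefore $G(w)\le w'$ provided that
\begin{equation}
(z^2-1)(\Phi^2+\beta)-r\beta'\le z\sqrt{z^2-1}\,(\Phi^2-\beta).
\label{barrier}
\end{equation}

To verify Eq.~(\ref{barrier}), write $\beta=\beta_0-br^k+8\pi Pr^2$ with $b\ge0$ and $0<k<2$. Let
\begin{equation}
\lambda=\frac{r_e\beta'(r_e)}{\Phi^2-\beta_0}=\frac{2(z^2-1)\Phi^2}{\Phi^2-\beta_0}\ge2 .
\end{equation}
Then $r\beta'-\lambda(\beta-\beta_0)=r^k[(\lambda-k)b-8\pi P(\lambda-2)r^{2-k}]$. The bracket is non-increasing and vanishes at $r_e$, so $r\beta'\ge\lambda(\beta-\beta_0)$ for $r\le r_e$. The left side of Eq.~(\ref{barrier}) is thus at most
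\begin{equation}
(z^2-1)\,\frac{\Phi^2+\beta_0}{\Phi^2-\beta_0}\,(\Phi^2-\beta).
\end{equation}
This is bounded by the right side when $4z^2\beta_0\Phi^2\le(\Phi^2+\beta_0)^2$, which for $z=z_*$ is Eq.~(\ref{large}).

Hence $(W-w)'\le G(W)-G(w)$. The right side is $W-w$ times a function which is continuous on $(r_0,r_e)$. By Gr\"onwall's inequality $W-w$ stays negative, which contradicts its sign near $r_e$.

\medskip\noindent
\textbf{Theorem 2.} \emph{Let the data on $\Sigma$ be spherically symmetric, with $\mathcal S_0$ not empty, and let $\Phi^2>1-a$. If Eqs.~(\ref{Bs}) and (\ref{large}) hold and Eq.~(\ref{A}) holds with $z\le z_*$, then $M>M_e$.}

\subsection{Absorption of a shell above $z_*$}
\label{sec:shell}
Thin charged shells are a well-known way to form extremal black holes \cite{Boulware,TW}. We use them to test the two bounds. Take the solution with $M=M_e$ outside a dust shell of rest mass $m$. Inside take a non-extremal black hole with the same $P$, $a$ and $\alpha$, with metric function $f_0$, charge $Q_0<Q$ and horizon $r_0<r_e$. With $u=dr/d\tau$ along the shell, the junction condition $\sqrt{f_0+u^2}-\sqrt{f+u^2}=m/r$ \cite{Israel} is solved by
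\begin{equation}
u=-\sqrt{\gamma^2-f},\qquad \frac{dv}{d\tau}=\frac1{\gamma-u},\qquad
\gamma=\frac{r(f_0-f)}{2m}-\frac{m}{2r}.
\end{equation}
If $\gamma(r_e)>0$, the shell crosses $r_e$ at finite $v$ and leaves an extremal horizon behind. For $m=(Q-Q_0)/z$ this condition is
\begin{equation}
z>\frac{Q-Q_0}{r_e\sqrt{f_0(r_e)}} .
\label{shell}
\end{equation}
Put $r_0=r_e-\delta$ and let $Q_0$ approach its extremal value $r_0\sqrt{\beta(r_0)}$ from below. In this limit Eq.~(\ref{beta}) gives
\begin{equation}
Q-Q_0=z_*^2\Phi\,\delta+O(\delta^2),\qquad
r_e^2f_0(r_e)=r_e\int_{r_0}^{r_e}\Big(\beta-\frac{Q_0^2}{r^2}\Big)dr=z_*^2\Phi^2\delta^2+O(\delta^3).
\end{equation}
The right side of Eq.~(\ref{shell}) tends to $z_*$ as $\delta\to0$. So Eq.~(\ref{shell}) can be met for every $z>z_*$.

Equation (\ref{shell}) also yields smooth data. Put $y_0=r\sqrt{f_0}$ and $y_1=r\sqrt f$, and choose $r_1\in(r_0,r_e)$ with $y_0-y_1>(Q-Q_0)/z$ at $r_1$. Both pairs $(y_0,Q_0)$ and $(y_1,Q)$ saturate Eq.~(\ref{ode}). In the layer $|r-r_1|<\pi d/2$ we interpolate by
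\begin{equation}
(y,\mathcal Q)=(1-\vartheta)(y_0,Q_0)+\vartheta\,(y_1,Q),\qquad
\vartheta=\Big[1+\exp\Big(-\tan\frac{r-r_1}{d}\Big)\Big]^{-1}.
\end{equation}
The right side of Eq.~(\ref{ode}) minus the left side is $\vartheta'[y_0-y_1-(Q-Q_0)/z]+O(\vartheta(1-\vartheta))$, uniformly in $d$. Since $\vartheta'\ge\vartheta(1-\vartheta)/d$, this is non-negative for small $d$. The time-symmetric data with metric $r^2dr^2/y^2+r^2d\Omega^2$ and $\mu_b=\varepsilon(r)$ then satisfy Eq.~(\ref{A}). They begin at the marginally trapped sphere $r_0$. Beyond the layer they form the slice $dv/dr=1/f$ of the extremal solution. We continue this slice with a bounded slope $0<dv/dr\le1/f$, so that it stays spacelike and reaches $r_e$ at finite $v$.

\medskip\noindent
\textbf{Theorem 3.} \emph{Let $\Phi^2>1-a$ and $z>z_*$. A dust shell with charge-to-mass ratio $z$ can turn a non-extremal black hole into the extremal one in finite advanced time. There are also smooth data on a hypersurface $\Sigma$ which satisfy Eqs.~(\ref{A}), (\ref{B}) and (\ref{Bs}) and have $\rho\not\equiv0$ and $M=M_e$.}
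\medskip

Thus the ratio $z_*$ in Theorem 2 is optimal, and the best possible ratio in Theorem 1 lies between $z_0$ and $z_*$. Both tend to $\sqrt2$ as $r_e\to\infty$, for any fixed $a$ and $\alpha$. For RN-AdS, Eq.~(\ref{rnads}) gives
\begin{equation}
\frac{z_*}{z_0}=\frac{x(1+x)}{1+x^2}\le\frac{1+\sqrt2}{2},\qquad x=\sqrt{1+\frac{6r_e^2}{l^2}} .
\end{equation}
In this case Theorem 1 is within a factor $1.21$ of optimal at every size, and the factor tends to $1$ for both small and large black holes.

The shell also shows that two of the hypotheses are needed. First, let $a=\alpha=Q_0=0$ and $r_0\to0$. Equation (\ref{shell}) becomes $z^2>(l^2+3r_e^2)/(l^2+r_e^2)$, and this bound is below $z_*^2$ when $r_e^2<l^2/3$. So Theorem 2 requires some restriction on the size.

Second, let $Q_0=Q$, but give the initial black hole a larger $P$, or a smaller $a$ or $\alpha$, than the final one. Its function $\beta$ then satisfies $r^2\beta>Q^2$ near and beyond $r_e$. It can therefore have a non-degenerate horizon slightly below $r_e$, with $f_0(r_e)>0$. A light neutral shell carrying the jump of the parameter has $\gamma(r_e)>0$ and makes the black hole extremal. So some condition on the background is required, however small $z$ is.

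\section{Conclusion}
\label{sec:con}
We have studied the overcharging problem of charged AdS black holes with the full constraint equations in place of a test particle. For a suitable pair of Dirac spinors, the Maxwell and pressure terms combine into the square in Eq.~(\ref{R}), and the boundary operator has a zero mode at the extremal radius. These two facts exclude overcharged and extremal final states together, although the extremal horizon is not supersymmetric. The results are listed in Table \ref{tab}.

\begin{table}[htb]
\centering
\begin{tabular}{|p{0.8in}|p{2.5in}|p{2.5in}|}
\hline
Ratio & Setting & Final state\\ \hline
$z\le z_0$ & RN-AdS of any size at fixed pressure, no symmetry & Neither overcharged nor extremal\\ \hline
$z\le z_0$ & With strings and quintessence, $\Phi>1$ and Eq.~(\ref{B}), no symmetry & Neither overcharged nor extremal\\ \hline
$z\le z_*$ & Spherical, Eqs.~(\ref{Bs}) and (\ref{large}) & Neither overcharged nor extremal\\ \hline
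$z>z_*$ & Spherical shell & Can be extremal in finite time\\ \hline
\end{tabular}
\caption{Outcome of a finite absorption of charged matter with charge-to-mass ratio at most $z$. The ratios $z_0$ and $z_*$ are defined in Eq.~(\ref{z}).}
\label{tab}
\end{table}

Like the theorems of \cite{Reall,MR}, ours assume a regular hypersurface $\Sigma$ and concern finite times, so they do not prove the WCCC for general evolutions. Fermions are covered as particles, but a classical Dirac field need not obey Eq.~(\ref{A}). We have not determined the exact critical ratio without symmetry, or for small black holes. Theorem 1 also leaves open the case $\Phi\le1$, which occurs when the strings and quintessence outweigh the pressure at the horizon.

\end{document}
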